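# A length–area proof of quantitative unique continuation for the planar Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Zhu and Zhuge proved sharp bounds for the number of critical points, the doubling index and the length of level sets of solutions of $\operatorname{div}(A\nabla u)=0$ with vanishing Neumann data in planar $C^{1,\alpha}$ domains. We give short proofs of all these results. The critical point bound reduces to one application of the Cauchy–Schwarz inequality, which treats interior and boundary points together. The other two bounds hold under weaker hypotheses than before. In any Lipschitz domain, measurable coefficients suffice for doubling, and Hölder coefficients suffice for the length bound.

## 1. Results

Identify $\mathbb R^2$ with $\mathbb C$. Let $\varphi:\mathbb R\to\mathbb R$ be $L$-Lipschitz with $\varphi(0)=0$, and put
$$\Omega=\{x_2>\varphi(x_1)\},\qquad B_r=B(0,r),\qquad \Omega_r=\Omega\cap B_r .$$
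After a rigid motion, every Lipschitz domain has this form near a given boundary point. This includes bounded convex domains. It also includes $C^{1,\alpha}$ domains, for which $\varphi'$ can be taken $\alpha$-Hölder on $\mathbb R$.

Let $0<R\le1$, and let $A$ be measurable and symmetric with $\Lambda^{-1}I\le A\le\Lambda I$. Let $u\in H^1(\Omega_R)$ be $A$-harmonic with vanishing Neumann data on $\partial\Omega\cap B_R$, that is,
$$\int_{\Omega_R}A\nabla u\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B_R).\tag{1}$$
For a scalar or vector function $\psi$, write
$$\mathcal N(\psi)=\log\frac{\|\psi\|_{L^2(\Omega_R)}}{\|\psi\|_{L^2(\Omega_{\theta R})}} .$$
We read this as $+\infty$ if the denominator vanishes; Section 2 explains why that case is degenerate. There is $\theta=\theta(\Lambda,L)\in(0,\frac12)$ for which the following three theorems hold.

**Theorem 1 (critical points).** *If $A$ and $\varphi'$ are $\alpha$-Hölder, then*
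$$\#\{x\in\overline\Omega\cap B_{\theta R}:\nabla u(x)=0\}\le 3\,\mathcal N(\nabla u).$$

**Theorem 2 (doubling).** *With no further assumption on $A$ or $\varphi$, we have $\mathcal N(u)\ge1$. Moreover, for all $x\in\overline\Omega\cap B_{\theta R}$ and $0<r<\theta R$,*
$$\log\frac{\|u\|_{L^2(\Omega\cap B(x,2\Lambda r))}}{\|u\|_{L^2(\Omega\cap B(x,r/\Lambda))}}\le C(\Lambda,L)\,\mathcal N(u).$$

**Theorem 3 (level sets).** *If $A$ is $\alpha$-Hölder, then for every $t\in\mathbb R$,*
$$\mathcal H^1(\{x\in\Omega_{\theta R}:u(x)=t\})\le C(\Lambda,L,\alpha,[A]_{C^\alpha})\,R\;\mathcal N(u-t).$$

### Previous results

The best previous results, and the only proofs I know, are those of Cai, Zhu and Zhuge [CZZ].

- Their main theorem, [CZZ, Theorem 1.1], is Theorem 1 with constants depending on $A$ and $\Omega$.
- Their Theorems 1.2–1.4 give the doubling and length bounds when $\Omega$ is $C^{1,\alpha}$ or convex, and $A$ is either Lipschitz, or Hölder with constant determinant.

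Their doubling index $N_u(x,r)$ is the logarithm of the ratio of the weighted integrals of $u^2$ over $\Omega\cap(x+A(x)^{1/2}B_{2r})$ and $\Omega\cap(x+A(x)^{1/2}B_r)$. The weight lies between $\Lambda^{-2}$ and $\Lambda^2$. So $N_u(x,r)$ is at most $4\log\Lambda$ plus twice the left side in Theorem 2. Hence Theorems 1–3 contain all four theorems of [CZZ].

For the Neumann problem in $C^{1,1}$ domains, see [AdE]. Sharp interior bounds in the plane are in [Al] for level sets and in [Ha, Zh] for critical points. Jiang and Wang [JW] bound interior nodal sets for coefficients of Dini mean oscillation, without asserting linear dependence on the doubling index. They also give a planar example with continuous $A$ and infinite nodal length. So Theorem 3 needs more than continuity of $A$.

### What is new

Like [CZZ], we begin with a stream function, a reflection and a factorization $u=\operatorname{Re}g\circ\chi$, with $g$ holomorphic and $\chi$ quasiconformal. This method is classical: see [AM] for critical points, [AlE] for doubling, and [Vi] for a conformal version at the boundary. The simplification lies in transferring information from $g$ back to $u$.

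- **Critical points.** In [CZZ], critical points are identified with crossings of level curves. In the interior this uses strong unique continuation, a blow-up limit and a count of nodal domains. At the boundary it uses Hopf's lemma. We replace all of these by one elementary inequality, Lemma 5.
- **Doubling.** The proof in [CZZ] rests on boundary almost-monotonicity theorems for the Dirichlet problem [AdE, ZZ]. We use instead the fact that $\chi$ maps discs to roughly round sets.
- **Level sets.** The proof in [CZZ] combines almost monotonicity, quantitative Cauchy uniqueness, the interior theorem of [Al] and the multiscale induction of [LMNN]. We use Lemma 5 again and a single covering.

Lemma 5 is Grötzsch's length–area argument, in the form underlying the Teichmüller–Wittich theorem [LV, Chapter V]. For related interior Jacobian bounds, see [ACFJK]. The idea of bounding nodal length by the integral of a logarithmic derivative goes back to [Al, Do]. None of these results is used below.

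### Standard facts used

We write $\|\cdot\|$ for the operator norm of a matrix, and $J_f=\det Df$.

**(F1) Factorization** [AIM, Theorems 5.3.4 and 5.5.1]. If $\|\mu\|_{L^\infty(\mathbb C)}<1$, the equation $\bar\partial\chi=\mu\,\partial\chi$ has a unique quasiconformal solution $\chi:\mathbb C\to\mathbb C$ fixing $0$ and $1$. Every $H^1_{\rm loc}$ solution on an open set is $g\circ\chi$ with $g$ holomorphic.

**(F2) Quasisymmetry** [AIM, Chapter 3]. A $K$-quasiconformal map $\chi:\mathbb C\to\mathbb C$ lies in $H^1_{\rm loc}$, satisfies $\|D\chi\|^2\le KJ_\chi$, and obeys the change of variables formula. Its inverse is $K$-quasiconformal. For distinct $x,y,z$,
$$\frac{|\chi(x)-\chi(z)|}{|\chi(y)-\chi(z)|}\le\eta\Big(\frac{|x-z|}{|y-z|}\Big),\qquad \eta(s)=C_K\max(s^K,s^{1/K}).$$

**(F3) Regularity** [GT, Chapter 8], [Li, Chapter 5]. If $A$ is Hölder, then $u\in C^1(\Omega_R)$. If $\varphi'$ is also Hölder, then $u$ is $C^1$ up to $\partial\Omega\cap B_R$. For measurable $A$ and Lipschitz $\varphi$,
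$$\sup_{\Omega\cap B(x,r/2)}|u|\le C(\Lambda,L)\,r^{-1}\|u\|_{L^2(\Omega\cap B(x,r))}\qquad(x\in\overline\Omega,\ B(x,r)\subset B_R).$$
This last bound is not needed for Theorem 1.

Rescaling to $R=1$ preserves $\Lambda$ and $L$ and does not increase Hölder seminorms. **So we take $R=1$.** In each proof we assume that the relevant $\mathcal N$ is finite. Constants $c,C>0$ depend only on $\Lambda$ and $L$, except in Sections 3 and 6, where they may also depend on the Hölder data. Sections 2–4 prove Theorem 1.

## 2. The holomorphic model

Let $\mathbb H$ be the upper half-plane and $\mathcal R$ the rotation by $\pi/2$. Discs in the image plane of $\chi$ are written $D(w,\rho)$, and $D_\rho=D(0,\rho)$.

The shear $\Psi(y)=(y_1,y_2+\varphi(y_1))$ is $(1+L)$-bi-Lipschitz, has Jacobian $1$, and maps $\mathbb H$ onto $\Omega$. Put $d=1/(2+2L)$, so that $\Psi(B_d)\subset B_{1/2}$.

By (1), the field $\mathbf 1_\Omega A\nabla u$ is divergence free in $B_1$. So there is $v\in H^1(B_1)$ with
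$$\nabla v=\mathbf 1_\Omega\,\mathcal RA\nabla u .$$
We normalize $v$ to vanish on the connected set $\Psi(B_d\setminus\overline{\mathbb H})$. The map $F=u+iv$ satisfies
$$J_F=A\nabla u\cdot\nabla u,\qquad \|DF\|^2\le(1+\Lambda^2)|\nabla u|^2\le CJ_F\qquad\text{in }\Omega_1.\tag{2}$$

By (2) and (F1), $F$ is a holomorphic function of a homeomorphism in $\Omega_1$. Thus our denominators never vanish if $u$ is nonconstant and $\Omega_R$ is connected. Connectedness holds for convex domains, and for $C^1$ domains when $R$ is small.

**Lemma 4.** *There are a $K$-quasiconformal map $\chi:\mathbb C\to\mathbb C$, with $K=K(\Lambda,L)$, and a holomorphic function $g$ on $D_{10}$ such that*
$$\chi(0)=0,\qquad\chi(\Omega)=\mathbb H,\qquad \chi^{-1}(D_{10})\subset B_{1/2},\qquad g(\bar w)=\overline{g(w)},$$
*and $F=g\circ\chi$ on $\overline\Omega\cap\chi^{-1}(D_{10})$. Moreover,*
$$|\chi(x)|\le C|x|^{1/K}\quad\text{on }B_1,\qquad |x-y|\le C|\chi(x)-\chi(y)|^{1/K}\quad\text{on }\chi^{-1}(D_4).\tag{3}$$

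*Proof.* The imaginary part of $\tilde F=F\circ\Psi$ has zero trace on the diameter of $B_d\cap\mathbb H$. So the rule $\tilde F(\bar z)=\overline{\tilde F(z)}$ extends $\tilde F$ from this half-disc to an element of $H^1(B_d)$. By (2),
$$\bar\partial\tilde F=\mu\,\partial\tilde F,\qquad |\mu|\le k(\Lambda,L)<1,\qquad \mu(\bar z)=\overline{\mu(z)} .$$
Here we set $\mu=0$ outside $B_d$ and wherever $\partial\tilde F=0$.

Let $\chi_0$ be the map given by (F1). By uniqueness it commutes with conjugation. It preserves orientation and fixes $0$ and $1$, so it preserves $\mathbb H$. Multiply it by a positive constant so that $\min_{\partial B_d}|\chi_0|=10$. Then $D_{10}\subset\chi_0(B_d)$. By (F1), $\tilde F=g\circ\chi_0$, and $g$ commutes with conjugation. Put $\chi=\chi_0\circ\Psi^{-1}$.

Some $x_*\in\Psi(\partial B_d)$ has $|\chi(x_*)|=10$, and $c\le|x_*|\le\frac12$. Applying (F2) to $\chi$ and to $\chi^{-1}$ gives
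$$|\chi(x)|\le10\,\eta\big(|x|/|x_*|\big),\qquad |x-y|\le|x_*-y|\;\eta\big(|\chi(x)-\chi(y)|/6\big),$$
the second for $x,y\in\chi^{-1}(D_4)$. This proves (3). ∎

We always take $\theta$ so small that $\chi(B_\theta)\subset D_1$.

## 3. The length–area inequality

Let $S=\{te^{i\tau}:0\le t\le\rho,\ 0\le\tau\le\omega\}$, where $\rho\le1$ and $\omega\in\{\pi,2\pi\}$. Thus $S$ is a closed half-disc or disc.

**Lemma 5.** *Let $f\in C^1(S;\mathbb C)$ be injective, with $f(0)=0$ and*
$$\|Df(z)\|^2\le(1+\Gamma|z|^\alpha)\,J_f(z)\tag{4}$$
*for some $\Gamma\ge0$. If $\omega=\pi$, assume also that $\operatorname{Im}f$ does not change sign. Then*
$$\|Df(0)\|\ge e^{-\Gamma/\alpha}\,\rho^{-1}\min_{|z|=\rho}|f(z)|>0.$$

*Proof.* For $0<s<\rho$, put $a=\max_{|z|=s}|f|$ and $b=\min_{|z|=\rho}|f|$. Both are positive. We claim that
$$\log(b/a)\le\log(\rho/s)+\Gamma/\alpha.$$
We may assume $a<b$. Let $E=\{z\in S:|z|>s,\ a<|f(z)|<b\}$. Along each ray, $\log|f|$ must cross the interval $(\log a,\log b)$. Integrating over the rays and applying Cauchy–Schwarz with (4),
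$$\Big(\omega\log\frac ba\Big)^2\le\Big(\int_E\frac{\|Df\|}{|f|\,|z|}\Big)^2\le\int_E\frac{J_f}{|f|^2}\ \int_E\frac{1+\Gamma|z|^\alpha}{|z|^2}.$$
The map $f$ sends $E$ injectively into a sector of angle $\omega$ of the annulus $a<|w|<b$. So the first factor on the right is at most $\omega\log(b/a)$. The second is at most $\omega(\log(\rho/s)+\Gamma/\alpha)$. This proves the claim, which says that $a/s\ge e^{-\Gamma/\alpha}b/\rho$. Let $s\to0$. ∎

To apply the lemma to $F$, we normalize the coefficients at a point $x$. Suppose that $A$ is $\alpha$-Hölder. Let $P=A(x)^{1/2}O$, with $O$ a rotation, and put $\lambda=\det P$. Define a chart $T$ as follows.

- If $x\in\Omega_1$, take $\omega=2\pi$ and $T(z)=x+Pz$. We require $T(S)\subset\Omega_1$.
- If $x=\Psi(y)\in\partial\Omega\cap B_1$ and $\varphi'$ is $\alpha$-Hölder, choose $O$ so that $Pe_1$ is a positive multiple of $D\Psi(y)e_1$. Then $Q=D\Psi(y)^{-1}P$ preserves $\mathbb H$. Take $\omega=\pi$ and $T(z)=\Psi(y+Qz)$, so that $T(S)\subset\overline\Omega$. We require $T(S)\subset B_1$.

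In both cases $T(0)=x$, $\det DT=\lambda$, and $\|DT(z)-P\|\le C|z|^\alpha$.

**Lemma 6.** *The map*
$$f=\big(u\circ T-u(x)\big)+i\lambda^{-1}\big(v\circ T-v(x)\big)$$
*is $C^1$ on $S$ and satisfies (4) with $\Gamma\le C$. Also $\|Df(0)\|\le C|\nabla u(x)|$.*

*Proof.* The regularity and the last bound follow from (F3) and $\nabla v=\mathcal RA\nabla u$. Put $\xi=\nabla\operatorname{Re}f$. The identity $X^{\mathsf T}\mathcal RX=(\det X)\mathcal R$ for $2\times2$ matrices gives
$$\nabla\operatorname{Im}f=\mathcal R\tilde A\xi,\qquad \tilde A=(DT)^{-1}(A\circ T)(DT)^{-\mathsf T}.$$
Here $\tilde A\ge cI$ and $\tilde A(0)=I$, and $\varepsilon:=\|\tilde A-I\|\le C|z|^\alpha$. Hence $\|Df\|\le(1+\varepsilon)|\xi|$. Since $J_f=\tilde A\xi\cdot\xi$, we also have $|\xi|^2\le J_f+\varepsilon|\xi|^2\le(1+C\varepsilon)J_f$. Together these give (4). ∎

## 4. Proof of Theorem 1

**Step 1. Critical points of $u$ give zeros of $g'$.** Let $x\in\overline\Omega\cap B_\theta$ and suppose that $g'(\chi(x))\ne0$. Then $F=g\circ\chi$ is injective near $x$.

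If $x\in\partial\Omega$, then $g'(\chi(x))$ is real and nonzero, and $\operatorname{Im}g$ vanishes on the real axis. So $v(x)=0$ and $v$ does not change sign in $\overline\Omega$ near $x$.

In either case, for small $\rho$ the map of Lemma 6 satisfies the hypotheses of Lemma 5. Therefore $\nabla u(x)\ne0$. Thus $\chi$ maps the critical points in $\overline\Omega\cap B_\theta$ injectively to zeros of $g'$ in $D_1$.

**Step 2. Counting zeros.** We recall Jensen's bound and its proof. For $G\not\equiv0$ holomorphic in $D_{10}$, put
$$M_r(G)=\max_{|w|\le r}|G(w)|,\qquad \nu(G)=1+\log\frac{M_8(G)}{M_1(G)} .$$
Let $a_1,\dots,a_n$ be the zeros of $G$ in $D_4$, with multiplicity, and write
$$G(w)=q(w)\prod_{j=1}^n\frac{8(w-a_j)}{64-\bar a_jw}.\tag{5}$$
Each factor in the product has modulus $1$ on $\partial D_8$ and at most $2/3$ on $\overline{D_1}$. By the maximum principle for $q$, we get $M_1(G)\le(2/3)^nM_8(G)$. Hence
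$$n\le3\,\nu(G).\tag{6}$$

**Step 3. Comparing growth.** By (2) and a change of variables,
$$\int_EA\nabla u\cdot\nabla u=\int_{\chi(E)}|g'|^2\qquad\text{for open }E\subset\Omega\cap\chi^{-1}(D_{10}).$$
The mean value inequality and the symmetry of $g$ give
$$M_8(g')^2\le C\int_{D_{10}\cap\mathbb H}|g'|^2\le C\|\nabla u\|^2_{L^2(\Omega_1)}.$$
By (3),
$$\|\nabla u\|^2_{L^2(\Omega_\theta)}\le\Lambda\,|\chi(B_\theta)|\,M_1(g')^2\le C\theta^{2/K}M_1(g')^2 .$$
So $g'\not\equiv0$, and
$$\nu(g')\le\mathcal N(\nabla u)+1+\log(C\theta^{1/K})\le\mathcal N(\nabla u)$$
once $\theta=\theta(\Lambda,L)$ is small. Step 1 and (6), with $G=g'$, finish the proof. ∎

## 5. Proof of Theorem 2

Put $h=\operatorname{Re}g$, $m_r=\sup_{D_r}|h|$ and $N=\mathcal N(u)$. The function $h$ is harmonic and even across the real axis. By (F3), $m_{10}\le C\|u\|_{L^2(\Omega_1)}$. Also $\|u\|_{L^2(\Omega_\theta)}\le\sqrt\pi\,\theta\,m_1$. So for small $\theta$,
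$$1\le1+\log(m_{10}/m_1)\le N.\tag{7}$$

Fix $x$ and $r$ as in the theorem, and put $w=\chi(x)\in D_1\cap\overline{\mathbb H}$. Let $I(s)$ be the average of $h^2$ over $D(w,s)$. By Fourier expansion, $I(s)=\sum_kc_ks^{2k}$ with $c_k\ge0$. So $\log I$ is a convex function of $\log s$. We have $I(6)\le m_{10}^2$, and $I(3)\ge cm_1^2$ because $D(w,3)\supset D_2$. Therefore
$$\log\frac{I(2s)}{I(s)}\le\log\frac{I(6)}{I(3)}\le CN\qquad(0<s\le3).\tag{8}$$

Let $s=\min\{|\chi(y)-w|:|y-x|=r/(2\Lambda)\}$. Fix a positive integer $k=k(\Lambda,L)$ with $2^{k-1}\ge\eta(4\Lambda^2)$. By the definition of $s$ and (F2),
$$D(w,s)\subset\chi\big(B(x,r/(2\Lambda))\big),\qquad \chi\big(B(x,2\Lambda r)\big)\subset D(w,2^{k-1}s).$$
By (3), $2^ks\le6$ if $\theta$ is small. The second inclusion and the mean value inequality give
$$\|u\|^2_{L^2(\Omega\cap B(x,2\Lambda r))}\le Cr^2I(2^ks).$$
Conjugation maps the part of $D(w,s)$ below the real axis into the part above it. So the first inclusion and (F3) give
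$$I(s)\le\sup_{\Omega\cap B(x,r/(2\Lambda))}u^2\le Cr^{-2}\|u\|^2_{L^2(\Omega\cap B(x,r/\Lambda))}.$$
Now apply (8) $k$ times, and absorb the additive constant using $N\ge1$. ∎

## 6. Proof of Theorem 3

Replacing $u$ by $u-t$, we may take $t=0$. Let $Z=\{x\in\Omega_\theta:u(x)=0\}$ and $N=\mathcal N(u)$. We may assume that $Z\ne\emptyset$. Since $N$ is finite, $g$ is then nonconstant.

We cover $Z$ by discs on which $F$ is injective. In such a disc, $Z$ lies in the preimage of a straight line, and Lemma 5 bounds its length.

**Step 1. Logarithmic derivatives.** In (5), the function $\log(M_8(G)/|q|)$ is nonnegative and harmonic in $D_4$. It is at most $\nu(G)$ at some point of $\overline{D_1}$. By Harnack's inequality and the gradient estimate, $|q'/q|\le C\nu(G)$ on $D_2$. With (5) and (6), this gives
$$\Big|\frac{G'(w)}{G(w)}\Big|\le C\nu(G)+\sum_j\frac1{|w-a_j|}\qquad(w\in D_2).$$

We apply this to $g$ and $g'$. The gradient estimate gives $M_8(g')\le Cm_{10}$. Since $g(0)$ is real, also $M_8(g)\le Cm_{10}$. Clearly $m_1\le M_1(g)$. Since $h$ vanishes somewhere in $D_1$, also $m_1\le2M_1(g')$. So (7) yields $\nu(g)+\nu(g')\le CN$, and
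$$\Big|\frac{g'}{g}\Big|+\Big|\frac{g''}{g'}\Big|\le\Phi\quad\text{on }D_2,\qquad \Phi(w):=C_0N+\sum_{j=1}^n\frac1{|w-a_j|}.\tag{9}$$
Here $C_0\ge1$ is a constant, $n\le CN$, and the $a_j$ now list the zeros of $gg'$ in $D_4$.

**Step 2. A disc at each point of $Z$.** Discard from $Z$ the finitely many points $\chi^{-1}(a_j)$. For $x\in Z$, put
$$w=\chi(x),\qquad \delta=\frac1{2\Phi(w)},\qquad \Delta=D(w,\delta)\subset D_2.$$
Since $|w-a_j|\ge2\delta$ for every $j$,
$$\frac1{3\delta}\le\Phi\le\frac1\delta\qquad\text{on }\Delta.\tag{10}$$
By (9), the branches of $\log(g/g(w))$ and $\log(g'/g'(w))$ that vanish at $w$ have modulus at most $1$ on $\Delta$. This has two consequences.

First, $g(w)$ is purely imaginary and nonzero, so $g(\bar w)/g(w)=-1$. Hence $\bar w\notin\Delta$, which means that $D(w,\delta/2)\subset\mathbb H$. This is why no smoothness of $\partial\Omega$ is needed.

Second, $g'/g'(w)$ has real part at least $e^{-1}\cos1$ and modulus at most $e$ on $\Delta$. Integrating along segments, as in the Noshiro–Warschawski criterion, gives
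$$c\,|g'(w)|\,|w_1-w_2|\le|g(w_1)-g(w_2)|\le e\,|g'(w)|\,|w_1-w_2|\qquad(w_1,w_2\in\Delta).\tag{11}$$

Let $B=B(x,r)$ be the largest disc about $x$ with $\chi(B)\subset D(w,\delta/2)$. Then $B\subset\Omega_{1/2}$, and $F$ is injective on $B$. Moreover,
$$|\chi(y)-\chi(y')|\ge c\delta\qquad\text{if }y,y'\in B\text{ and }|y-y'|\ge\frac r{10\Lambda}.\tag{12}$$
Indeed, $\chi(\overline B)$ has diameter at least $\delta/2$. So some $p\in\overline B$ has $|\chi(p)-\chi(y)|\ge\delta/4$. Since $|p-y|\le2r\le20\Lambda|y-y'|$, (F2) gives (12).

**Step 3. The length in one disc.** Put $\ell=|g'(w)|\,\delta$. At any $y\in B(x,r/2)$, apply Lemmas 5 and 6 with $\rho=r/(4\sqrt\Lambda)$. The chart satisfies $T(S)\subset B$, and $|T(z)-y|\ge r/(4\Lambda)$ for $|z|=\rho$. By (11) and (12), $\min_{|z|=\rho}|f|\ge c\ell$. Hence
$$|\nabla u(y)|\ge c\ell/r .$$
By (2), $F$ is therefore a $C^1$ diffeomorphism of $B(x,r/2)$ onto its image, with
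$$\|(DF)^{-1}\|=\|DF\|/J_F\le Cr/\ell.$$
It maps $\{u=0\}\cap B(x,r/2)$ onto a relatively open subset of the imaginary axis. By (11), that subset has length at most $C\ell$. Thus $\mathcal H^1(Z\cap B(x,r/2))\le Cr$.

Next consider the axis-parallel square of side $r/10$ centered at $x$. It lies in $B(x,r/10)$. By (12), the integral of $\|D\chi\|$ over almost every horizontal cross-section is at least $c\delta$. So its integral over the square is at least $c\delta r$. With (10), we obtain
$$\mathcal H^1\big(Z\cap B(x,r/2)\big)\le Cr\le C\int_{B(x,r/10)}(\Phi\circ\chi)\,\|D\chi\|.\tag{13}$$

**Step 4. Summation.** By Vitali's covering lemma, there are countably many disjoint discs $B(x_i,r_i/10)$ such that the discs $B(x_i,r_i/2)$ cover $Z$. Put $V=\chi^{-1}(D_2)$. Summing (13) gives
$$\mathcal H^1(Z)\le C\int_V(\Phi\circ\chi)\,\|D\chi\|\le CN\sup_{a\in D_4}\int_V\frac{\|D\chi\|}{|\chi-a|}.$$
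For the constant term of $\Phi$ we used $1\le2/|\chi|$ on $V$. Finally, put $\sigma=1/K$. By Cauchy–Schwarz, a change of variables and (3),
$$\Big(\int_V\frac{\|D\chi\|}{|\chi-a|}\Big)^2\le\int_V\frac{KJ_\chi}{|\chi-a|^{2-\sigma}}\int_V\frac1{|\chi-a|^{\sigma}}\le C\int_{D_2}\frac{dw}{|w-a|^{2-\sigma}}\int_{B_{1/2}}\frac{dy}{|y-\chi^{-1}(a)|}\le C,$$
where all integrals are with respect to area. Hence $\mathcal H^1(Z)\le CN$. Undoing the rescaling gives the factor $R$. ∎

## References

[ACFJK] K. Astala, A. Clop, D. Faraco, J. Jääskeläinen, A. Koski, *Nonlinear Beltrami operators, Schauder estimates and bounds for the Jacobian*, arXiv:1511.08370.

[AdE] V. Adolfsson, L. Escauriaza, *$C^{1,\alpha}$ domains and unique continuation at the boundary*, Comm. Pure Appl. Math. 50 (1997).

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

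[Al] G. Alessandrini, *The length of level lines of solutions of elliptic equations in the plane*, Arch. Rational Mech. Anal. 102 (1988).

[AlE] G. Alessandrini, L. Escauriaza, *Null-controllability of one-dimensional parabolic equations*, ESAIM Control Optim. Calc. Var. 14 (2008).

[AM] G. Alessandrini, R. Magnanini, *Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions*, SIAM J. Math. Anal. 25 (1994).

[CZZ] Y. Cai, J. Zhu, J. Zhuge, *Quantitative unique continuation for Neumann problem in planar $C^{1,\alpha}$ domains*, arXiv:2512.07297.

[Do] R.-T. Dong, *Nodal sets of eigenfunctions on Riemann surfaces*, J. Differential Geom. 36 (1992).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ha] Q. Han, *Nodal sets of harmonic functions*, Pure Appl. Math. Q. 3 (2007).

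[JW] W. Jiang, J. Wang, *Geometric sets of elliptic equations with Dini coefficients*, arXiv:2609.17224.

[Li] G. Lieberman, *Oblique Derivative Problems for Elliptic Equations*, World Scientific, 2013.

[LMNN] A. Logunov, E. Malinnikova, N. Nadirashvili, F. Nazarov, *The sharp upper bound for the area of the nodal sets of Dirichlet Laplace eigenfunctions*, Geom. Funct. Anal. 31 (2021).

[LV] O. Lehto, K. Virtanen, *Quasiconformal Mappings in the Plane*, 2nd ed., Springer, 1973.

[Vi] S. Vita, *Boundary unique continuation in planar domains by conformal mapping*, arXiv:2405.04388.

[Zh] J. Zhu, *Upper bound of critical sets of solutions of elliptic equations in the plane*, arXiv:2112.10259.

[ZZ] J. Zhu, J. Zhuge, *Nodal sets of Dirichlet eigenfunctions in quasiconvex Lipschitz domains*, preprint, 2023.
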